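\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{stability}{Theorem~\ref{t:stability}}
\newtheorem*{meas}{Theorem~\ref{t:meas}}
\newtheorem*{denseL}{Lemma~\ref{l:dense}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\iF}{\mathcal{F}}
\newcommand{\iK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MLdim}{\dim_{ML}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Short proofs for the modified lower dimension]{Short proofs of the stability and measurability of the modified lower dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

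\subjclass[2020]{Primary 28A75, 28A20}
\keywords{modified lower dimension, finite stability, Baire class, Hausdorff metric}

\begin{abstract}
Balka, Elekes and Kiss proved that in every metric space the modified lower dimension is finitely stable, and that it is a Baire class $2$ function of the compact set. We give shorter proofs of both theorems in full generality.

Stability follows from a single covering estimate for somewhere dense sets. Measurability follows from the fact that the inequality defining the lower dimension passes to Hausdorff limits. In particular, the characterization by regular trees of points, on which the original proof of measurability rests, is not needed.
\end{abstract}

\maketitle

\section{Introduction}

The lower dimension, which goes back to Larman~\cite{L}, measures how hard it is to cover a space at the places and scales where this is easiest. In a metric space $(X,\rho)$ we write $B(x,r)$ and $U(x,r)$ for closed and open balls, and $U(S,r)=\bigcup_{x\in S}U(x,r)$. Let $N_r(S)$ be the least size of a finite cover of $S$ by sets of diameter at most $r$, with $N_r(S)=\infty$ if there is no such cover.

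\begin{definition}
If $A\subset X$ has at least two points, its \emph{lower dimension} $\dim_L A$ is the supremum of those $s\geq 0$ for which there is a constant $0<C\leq 1$ such that
\begin{equation}\label{e:def}
N_r(A\cap B(x,R))\geq C\left(\frac Rr\right)^s
\end{equation}
whenever $x\in A$, $0<R\leq \diam A$ and $r>0$. Otherwise we put $\dim_L A=0$.
\end{definition}

One usually allows any $C>0$ and only considers $r<R$. This gives the same notion, because $C$ can always be decreased, and \eqref{e:def} is trivial if $C\leq 1$ and $r\geq R$. The book \cite{F} contains an account of the subject. A single isolated point makes the lower dimension vanish, which led Fraser and Yu~\cite{FY} to the following monotone variant.

\begin{definition}
The \emph{modified lower dimension} of $A\subset X$ is
\begin{equation*}
\MLdim A=\sup\{\dim_L Z: Z\subset A\}.
\end{equation*}
\end{definition}

Fraser and Yu asked whether $\MLdim$ is finitely stable and whether it is Borel measurable. Both questions were settled by Balka, Elekes and Kiss~\cite{BEK}. Our purpose is to simplify their proofs, which are the only ones known to us.

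\bigskip

We begin with stability. Before \cite{BEK} it was known for sets at a positive distance from each other \cite[Proposition~4.3]{FY} and for closed subsets of $\R^d$ \cite[Lemma~3.4.10]{F}. Section~\ref{s:stability} treats the general case.

\begin{stability}[Balka--Elekes--Kiss]
Any two subsets $E,F$ of a metric space satisfy
\begin{equation*}
\MLdim(E\cup F)=\max\{\MLdim E,\,\MLdim F\}.
\end{equation*}
\end{stability}

The theorem is immediate from the lemma below. Recall that a set is \emph{somewhere dense} if its closure has non-empty interior.

\begin{denseL}
If $A$ is somewhere dense in a metric space $Y$, then $\MLdim A\geq \dim_L Y$.
\end{denseL}

The proof in \cite{BEK} has two separate ingredients. Dense sets are handled by Fraser's theorem on closures \cite[Theorem~2.3]{F2}, and open sets by iterating neighborhoods with geometrically decreasing radii \cite[Lemma~2.1]{BEK}. Such an iteration was used earlier for Ahlfors regular sets, see for example \cite[Lemma~2.2]{BHHLN}. We borrow both this idea and the dense--open dichotomy, but we run the construction directly inside $A$, using eventually constant sequences. One estimate then replaces both ingredients. It also holds at all scales at once, whereas the two cited lemmas argue separately above and below the scale at which a point entered the construction.

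\bigskip

Section~\ref{s:meas} is about measurability on $\iK(X)$, the space of non-empty compact subsets of $X$ with the Hausdorff metric.

\begin{meas}[Balka--Elekes--Kiss]
For every metric space $X$ the function $\MLdim\colon \iK(X)\to[0,\infty]$ is of Baire class $2$, and hence Borel measurable.
\end{meas}

As in \cite{BEK}, we show by a compactness argument that $\{K:\MLdim K>\alpha\}$ is $F_\sigma$. Most of the work there goes into characterizing the inequality $\MLdim K>\alpha$ by the presence of a tree of points called a $(k,l)$-regular set \cite[Section~3]{BEK}. A tree is extracted from a set of large lower dimension, limits are taken of trees, and a Cantor set is built from the limit tree and its dimension estimated. We omit both conversions and take limits of the sets themselves. This works because \eqref{e:def} passes to Hausdorff limits with the same $s$ and $C$.

Transferring covering estimates between nearby sets is a familiar device in the study of weak tangents, see \cite{F2,FHKY}. For the lower dimension itself, Fraser \cite[Theorem~2.7]{F2} obtained Baire class $3$, and Fraser and Yu \cite{FY} improved this to Baire class $2$.

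\begin{remark}
Baire class $2$ is optimal already for $X=\R^d$, as observed in \cite{BEK}. The characterization theorems of \cite{BEK} and its non-measurability theorem for closed subsets of $\ell^1$ are neither used nor reproved here. The only outside result we need is the classical fact that $\iK(K)$ is compact for every compact metric space $K$, see \cite[Theorem~4.26]{Ke}.
\end{remark}

\section{Finite stability of the modified lower dimension}\label{s:stability}

In this section we deduce Theorem~\ref{t:stability} from Lemma~\ref{l:dense}. Note that $N_r(S)=N_r(\overline S)$ for every set $S$, since the members of a finite cover can be replaced by their closures.

\begin{lemma}\label{l:dense}
If $A$ is somewhere dense in a metric space $(Y,\rho)$, then $\MLdim A\geq \dim_L Y$.
\end{lemma}

\begin{proof}
We may assume that $\dim_L Y>0$, so $Y$ has no isolated points. Choose $a\in A$ and $\delta>0$ with $U(a,2\delta)\subset\overline A$, and put $\delta_n=2^{-n}\delta$. By a \emph{path} we mean an eventually constant sequence $x_0,x_1,\dots$ in $A$ with $x_0=a$ and $\rho(x_n,x_{n+1})<\delta_n$ for all $n$. Let $Z\subset A$ be the set of final values of paths. Then $A\cap U(a,\delta)\subset Z\subset U(a,2\delta)$, so $0<\diam Z\leq 4\delta$.

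Given $x\in Z$ and $0<R\leq\diam Z$, take a path with final value $x$ and an index $n$ with $R/8<\delta_n\leq R/4$. Every point $y$ of the ball $W=U(x_n,\delta_n)$ satisfies
\begin{equation*}
\rho(a,y)<\sum_{i\leq n}\delta_i<2\delta
\quad\text{and}\quad
\rho(x,y)<\delta_n+\sum_{i\geq n}\delta_i=3\delta_n<R.
\end{equation*}
Thus $W\subset \overline A\cap B(x,R)$, and in particular $A\cap W$ is dense in the open set $W$. Moreover, $A\cap W\subset Z$, because $x_0,\dots,x_n,y,y,\dots$ is a path for each $y\in A\cap W$. Hence for all $r>0$ we have
\begin{equation*}
N_r(Z\cap B(x,R))\geq N_r(A\cap W)=N_r(W)\geq N_r(B(x_n,R/8)).
\end{equation*}
So if \eqref{e:def} holds for $Y$ with $s$ and $C$, then it holds for $Z$ with $s$ and $8^{-s}C$. Therefore $\MLdim A\geq\dim_L Z\geq\dim_L Y$.
\end{proof}

\begin{theorem}\label{t:stability}
Any two subsets $E,F$ of a metric space satisfy
\begin{equation*}
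\MLdim(E\cup F)=\max\{\MLdim E,\,\MLdim F\}.
\end{equation*}
\end{theorem}

\begin{proof}
Let $Y\subset E\cup F$ be non-empty. Either $E\cap Y$ is dense in $Y$, or $F\cap Y$ contains a non-empty relatively open subset of $Y$. So Lemma~\ref{l:dense} applies to one of these two sets and gives $\dim_L Y\leq\max\{\MLdim E,\,\MLdim F\}$. Taking the supremum over $Y$ proves one inequality, and the other is monotonicity.
\end{proof}

\section{Measurability of the modified lower dimension}\label{s:meas}

We now turn to Theorem~\ref{t:meas}, whose proof does not depend on the previous section. We fix a metric space $(X,\rho)$ and start with the terminology.

\begin{definition}
A function $f$ from a metric space to $[0,\infty]$ is of \emph{Baire class $2$} if for each $\alpha\geq 0$ both $\{f>\alpha\}$ and $\{f<\alpha\}$ are $G_{\delta\sigma}$, that is, countable unions of $G_\delta$ sets. The \emph{Hausdorff distance} of non-empty sets $A,A'\subset X$ is
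\begin{equation*}
d_H(A,A')=\inf\{\eps>0: A\subset U(A',\eps)\text{ and }A'\subset U(A,\eps)\}.
\end{equation*}
It satisfies the triangle inequality, and it is a metric on $\iK(X)$.
\end{definition}

\begin{definition}
Let $s>0$ and $0<C\leq 1$. A non-empty set $A\subset X$ is \emph{$(s,C)$-thick} if \eqref{e:def} holds for all $x\in A$, $0<R\leq 1$ and $r>0$.
\end{definition}

Thick sets are infinite, as we see by letting $r\to 0$. The upper bound on $R$ only affects the constant: if \eqref{e:def} holds for $R\leq R_0$ and $\lambda\geq 1$, then by $B(x,R/\lambda)\subset B(x,R)$ it holds for $R\leq\lambda R_0$ with the constant $\lambda^{-s}C$. So for bounded $A$ and $\alpha\geq 0$ we have
\begin{equation}\label{e:thick}
\dim_L A>\alpha\iff A\text{ is $(s,C)$-thick for some rationals $s>\alpha$, $C\in(0,1]$.}
\end{equation}

\begin{lemma}\label{l:limit}
Let $A,A_1,A_2,\ldots\subset X$ be non-empty sets with $d_H(A_i,A)\to 0$. If every $A_i$ is $(s,C)$-thick, then so is $A$.
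\end{lemma}

\begin{proof}
Let $x\in A$, $0<R\leq 1$ and $r>0$. Given $0<\eps<R/2$, choose $i$ with $d_H(A_i,A)<\eps$ and $x'\in A_i$ with $\rho(x,x')<\eps$. Then
\begin{equation*}
A_i\cap B(x',R-2\eps)\subset U(A\cap B(x,R),\eps).
\end{equation*}
Replacing the members of a cover by their $\eps$-neighborhoods increases their diameters by at most $2\eps$, so
\begin{equation*}
N_r(A\cap B(x,R))\geq N_{r+2\eps}(A_i\cap B(x',R-2\eps))\geq C\left(\frac{R-2\eps}{r+2\eps}\right)^s.
\end{equation*}
Now let $\eps\to 0$.
\end{proof}

\begin{theorem}\label{t:meas}
For every metric space $X$ the function $\MLdim\colon \iK(X)\to[0,\infty]$ is of Baire class $2$, and hence Borel measurable.
\end{theorem}

\begin{proof}
Let $\iF(s,C)$ be the family of those $K\in\iK(X)$ which have an $(s,C)$-thick subset. We claim that it is closed. Suppose that $\eps_i=d_H(K_i,K)\to 0$ with $K_i,K\in\iK(X)$, and let $A_i\subset K_i$ be $(s,C)$-thick. Each point of $A_i$ is at distance at most $\eps_i$ from some point of $K$, so the sets
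\begin{equation*}
L_i=\{x\in K:\dist(x,A_i)\leq\eps_i\}
\end{equation*}
belong to $\iK(K)$ and satisfy $d_H(A_i,L_i)\leq\eps_i$. As $\iK(K)$ is compact, after passing to a subsequence the sets $L_i$ converge to some $A\in\iK(K)$. Then $d_H(A_i,A)\to 0$, so $A$ is $(s,C)$-thick by Lemma~\ref{l:limit}. Thus $K\in\iF(s,C)$, as claimed.

By \eqref{e:thick}, for each $\alpha\geq 0$ we have
\begin{equation*}
\{K\in\iK(X):\MLdim K>\alpha\}=\bigcup\{\iF(s,C): s,C\in\Q,\ s>\alpha,\ 0<C\leq 1\}.
\end{equation*}
This set is therefore $F_\sigma$, and hence $G_{\delta\sigma}$, since closed subsets of a metric space are $G_\delta$. Finally, $\{\MLdim<\alpha\}$ is the union of the $G_\delta$ sets $\{\MLdim\leq q\}$ over the rationals $0\leq q<\alpha$, so it is $G_{\delta\sigma}$ as well.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BEK} R.~Balka, M.~Elekes, and V.~Kiss, \emph{Stability and measurability of the modified lower dimension}, Proc. Amer. Math. Soc. \textbf{150} (2022), 3889--3898. Numbering refers to arXiv:2102.13049.

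\bibitem{BHHLN} S.~Bortz, J.~Hoffman, S.~Hofmann, J.~L.~Luna Garcia, and K.~Nystr\"om, \emph{Coronizations and big pieces in metric spaces}, arXiv:2008.11544.

\bibitem{F2} J.~M.~Fraser, \emph{Assouad type dimensions and homogeneity of fractals}, Trans. Amer. Math. Soc. \textbf{366} (2014), 6687--6733.

\bibitem{F} J.~M.~Fraser, \emph{Assouad dimension and fractal geometry}, Cambridge Tracts in Mathematics 222, Cambridge University Press, 2020.

\bibitem{FHKY} J.~M.~Fraser, D.~C.~Howroyd, A.~K\"aenm\"aki, and H.~Yu, \emph{On the Hausdorff dimension of microsets}, arXiv:1808.00707.

\bibitem{FY} J.~M.~Fraser and H.~Yu, \emph{New dimension spectra: finer information on scaling and homogeneity}, Adv. Math. \textbf{329} (2018), 273--328.

\bibitem{Ke} A.~S.~Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer-Verlag, 1995.

\bibitem{L} D.~G.~Larman, \emph{A new theory of dimension}, Proc. London Math. Soc. (3) \textbf{17} (1967), 178--192.

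\end{thebibliography}

\end{document}
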